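\documentclass[aps,physrev,preprint,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\head}[1]{\par\vskip0.2cm\noindent{\bf #1}\ }
\newcommand{\pf}{\par\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\vskip0.2cm}

\begin{document}
\title{Type D metrics on the Newman-Unti-Tamburino background with arbitrary
sources: A local classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Petrov Type D spacetimes whose principal null directions are
geodesic and shear-free and span an integrable distribution. Nothing is assumed
about the Ricci tensor, the expansion or the twist. On an open dense set, such a
metric is locally conformal to a product of surfaces, to a
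Newman-Unti-Tamburino (NUT) type metric over an arbitrary surface, or to a
member of a third family. The third family has real $\Psi_2$ and is governed by
vortex-type equations for two $sl(2,\mathbb R)$ connections on a Riemann
surface. In particular, $\Psi_2\ne\bar\Psi_2$ forces the NUT conformal structure
and the existence of a Killing spinor for every source. As a special case, the
system with $\Phi_{01}=\Phi_{12}=0$ of Bilge, Birkandan, Dereli and Karakaya is
integrated in closed form.
\end{abstract}
\keywords{NUT solution, Petrov Type D metrics, Newman-Penrose formalism,
Killing spinors.}
\maketitle

\section{Introduction}

Einstein's equations assign an energy-momentum tensor to every Lorentzian
metric. The sources that are compatible with a given geometric structure are
therefore known once the metrics carrying that structure are known. For
algebraically special metrics one usually restricts the Ricci tensor first,
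because the Bianchi identities then give strong information on the Weyl tensor.
Here we show that, for the geometry underlying the NUT solution \cite{NUT}, the
metrics can be classified without any such restriction.

We say that a spacetime has \emph{NUT geometry} if\\
(i) the Weyl tensor is of Petrov Type D,\\
(ii) both principal null directions are geodesic and shear-free,\\
(iii) the two directions span an integrable distribution.

The twisting vacuum metrics with these properties are the NUT metrics
\cite{Baysazan}. Bilge, Birkandan, Dereli and Karakaya \cite{BBDK} considered
non-vacuum metrics with $\Phi_{01}=\Phi_{12}=0$ and two twisting congruences.
Using also $\Psi_2\ne\bar\Psi_2$, they brought the Newman-Penrose (NP) system
into involution and found that certain derivatives of $\Phi_{11}\pm3\Lambda$
remain free. They did not construct the general metric.

We remove all three of these assumptions. Theorem 1 shows that there are three
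families of conformal structures with NUT geometry, and that only one of them,
which is explicit, allows a non-real $\Psi_2$. Theorem 2 then imposes
$\Phi_{01}=\Phi_{12}=0$ and gives the general solution of the system of
\cite{BBDK}. We also show by an example that the conclusions of \cite{BBDK} do
not extend to real $\Psi_2$.

The closest results with an unrestricted Ricci tensor are those of Dietz and
R\"udiger \cite{DR} and of Ferrando and S\'aez \cite{FS1,FS2}. For a spacetime
with two shear-free geodesic null congruences, they express the Type D condition
as the anti-self-duality of $d\chi$, where $\chi$ is a complex $1$-form built
from $\rho,\mu,\tau,\pi$. A Killing spinor exists when $d\chi=0$, and
spacetimes that are assumed to have one were studied in \cite{Jeffryes,MVdB}.
When neither congruence twists, NUT geometry is conformal to a product
\cite{FS1,FS2}. This is our first family. The line element of the second family
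is also familiar. It is the locally rotationally symmetric form \cite{SE} with
an arbitrary base surface, and its Riemannian counterpart is the Calabi type
metric \cite{ACG}. Riemannian generalizations of the latter under a K\"ahler
hypothesis are classified in \cite{JM}. Our contribution is the analysis of the
overdetermined Type D condition in the twisting case, which produces the third
family and proves that the list is complete.

In Sec.~\ref{sec2} we reduce the problem to two complex equations, find their
integrability conditions and prove the classification. Sec.~\ref{sec3} treats
the sources with $\Phi_{01}=\Phi_{12}=0$, and Sec.~\ref{sec4} contains the
conclusions. Explicit members of the third family are given in the Appendix.

\section{The Newman-Penrose system and its integration}\label{sec2}

All objects are smooth and all constructions are local. We use the signature
$(+,-,-,-)$ and the conventions of \cite{NP}. Coordinates written as subscripts
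denote partial derivatives.

\subsection{Assumptions and coordinate transformations}

In a principal null tetrad, NUT geometry means
\begin{gather}
\kappa=\sigma=\nu=\lambda=0,\qquad \tau+\bar\pi=0,\label{kin}\\
\Psi_0=\Psi_1=\Psi_3=\Psi_4=0,\label{typeD}
\end{gather}
and $\Psi_2\ne0$. Under \eqref{kin} the commutators are
\begin{equation}\label{comm}
\begin{aligned}
{[\Delta,D]}&=(\gamma+\bar\gamma)D+(\epsilon+\bar\epsilon)\Delta,\\
[\delta,D]&=(\bar\alpha+\beta+\tau)D-(\bar\rho+\epsilon-\bar\epsilon)\delta,\\
[\delta,\Delta]&=(\tau-\bar\alpha-\beta)\Delta+(\mu-\gamma+\bar\gamma)\delta,\\
[\bar\delta,\delta]&=(\bar\mu-\mu)D+(\bar\rho-\rho)\Delta
+(\alpha-\bar\beta)\delta-(\bar\alpha-\beta)\bar\delta .
\end{aligned}
\end{equation}
We first adapt the usual coordinates of a shear-free congruence to both
congruences at once.

\head{Proposition 1.} A metric satisfying \eqref{kin} can be written as
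$g=\Omega^2g_0$, where
\begin{equation}\label{g0}
g_0=2p\,\omega^1\omega^2-2\,dz\,d\bar z,\qquad
\omega^1=du+A\,dz+\bar A\,d\bar z,\qquad
\omega^2=dv+B\,dz+\bar B\,d\bar z .
\end{equation}
Here $p\ne0$ and $\Omega>0$ are real functions, $A=A(u,z,\bar z)$ and
$B=B(v,z,\bar z)$.

\pf By \eqref{comm}, $D$ and $\Delta$ are tangent to a foliation, and their
flows preserve the complex line spanned by $\bar\delta$ modulo $D,\Delta$. This
line defines a complex structure on the two-dimensional space of leaves
$\Sigma$. Let $z$ be a holomorphic coordinate, so that
$Dz=\Delta z=\bar\delta z=0$. After a rotation of $m$ we have
$\delta z=\Omega^{-1}>0$. Choose real $u,v$ with $Du=\Delta v=0$,
$\Delta u\neq0$ and $Dv\ne0$. In the coordinates $(u,v,z,\bar z)$ we have
$D\propto\partial_v$, $\Delta\propto\partial_u$ and $\delta=\Omega^{-1}X$, where
\begin{equation}
X=\partial_z-A\,\partial_u-B\,\partial_v .
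\end{equation}
This gives \eqref{g0}. Since $[\delta,D]$ has no $\Delta$ component, $A_v=0$.
Since $[\delta,\Delta]$ has no $D$ component, $B_u=0$. \epf

Define real functions $a(u,z,\bar z)$, $b(v,z,\bar z)$, $F$ and a complex
function $H$ by
\begin{equation}\label{defs}
ia=X\bar A-\bar XA,\quad ib=X\bar B-\bar XB,\quad F=\ln|p|,\quad
H=XF-A_u-B_v .
\end{equation}
Then
\begin{equation}\label{Xcomm}
[X,\partial_u]=A_u\partial_u,\qquad [X,\partial_v]=B_v\partial_v,\qquad
[\bar X,X]=i(a\,\partial_u+b\,\partial_v).
\end{equation}
Differentiating the definitions of $a$ and $b$ gives
\begin{equation}\label{jac}
X\bar A_u-\bar XA_u=ia_u,\qquad X\bar B_v-\bar XB_v=ib_v .
\end{equation}
Together with $[\bar X,X]F=i(aF_u+bF_v)$, this yields
\begin{equation}\label{imXH}
2p\,\im(\bar XH)=(ap)_u+(bp)_v .
\end{equation}

The form \eqref{g0} is preserved by the transformations $u\to u'(u,z,\bar z)$,
$v\to v'(v,z,\bar z)$. They leave $X$ and $H$ unchanged, while
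\begin{equation}\label{gauge}
p'=\frac{p}{u'_u\,v'_v},\qquad a'=a\,u'_u,\qquad b'=b\,v'_v .
\end{equation}
Thus we can set $a=1$ where $a\ne0$, and $b=1$ where $b\ne0$.

\subsection{Newman-Penrose equations}

Conditions \eqref{kin} and \eqref{typeD} are conformally invariant, and
$\Psi_2[g]=\Omega^{-2}\Psi_2[g_0]$. We therefore work with $g_0$ and the tetrad
$D=p^{-1}\partial_v$, $\Delta=\partial_u$, $\delta=X$. Comparing \eqref{Xcomm}
with the NP commutators shows that every metric \eqref{g0} satisfies
\eqref{kin}, and that
\begin{equation}\label{spin}
\begin{gathered}
\rho=2\epsilon=-\tfrac i2a,\qquad \mu=-\tfrac i2bp,\qquad
\gamma=-\tfrac12F_u-\tfrac i4bp,\\
\tau=-\bar\pi=-\tfrac12H,\qquad \bar\alpha=\beta=\tfrac12(\tau-A_u).
\end{gathered}
\end{equation}
In particular, $a$ and $b$ measure the twists of the two congruences.

\head{Proposition 2.} The metric $g_0$ has $\Psi_0=\Psi_4=0$ and
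\begin{align}
4p\,\Psi_1&=-H_v+ip\,[Xa+a(H+A_u)],\label{psi1}\\
4\bar\Psi_3&=-H_u+ip\,[Xb+b(H+B_v)],\label{psi3}\\
\Psi_2&=-\frac16\Big[\frac{F_{uv}}p+\re(\bar XH)+2abp\Big]
+\frac{i}{4p}\,[(ap)_u-(bp)_v].\label{psi2}
\end{align}

\pf The NP equations for $D\sigma-\delta\kappa$ and
$\Delta\lambda-\bar\delta\nu$ give $\Psi_0=\Psi_4=0$. Under \eqref{kin}, four
further NP equations read
\begin{align}
\Phi_{01}+\Psi_1&=D\tau-(\epsilon-\bar\epsilon)\tau,\qquad
\Phi_{12}+\bar\Psi_3=\Delta\tau-(\gamma-\bar\gamma)\tau,\label{NPtau}\\
\Phi_{01}-\Psi_1&=\delta\rho-(\bar\alpha+\beta)\rho-(\rho-\bar\rho)\tau,
\nonumber\\
\Phi_{12}-\bar\Psi_3&=-\delta\bar\mu-(\bar\alpha+\beta)\bar\mu
+(\bar\mu-\mu)\tau .\nonumber
\end{align}
Inserting \eqref{spin}, we find
\begin{align*}
\Phi_{01}+\Psi_1&=-\tfrac1{2p}H_v-\tfrac i4aH, &
\Phi_{01}-\Psi_1&=-\tfrac i2\big(Xa+aA_u+\tfrac32aH\big),\\
\Phi_{12}+\bar\Psi_3&=-\tfrac12H_u-\tfrac i4bpH, &
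\Phi_{12}-\bar\Psi_3&=-\tfrac i2p\big(Xb+bB_v+\tfrac32bH\big).
\end{align*}
The differences are \eqref{psi1} and \eqref{psi3}. The equation for
$D\gamma-\Delta\epsilon$, and the real parts of those for
$\delta\alpha-\bar\delta\beta$ and $\Delta\rho-\bar\delta\tau$, give
\begin{align*}
\Psi_2+\Phi_{11}-\Lambda&=-\tfrac1{2p}F_{uv}+\tfrac14|H|^2
+\tfrac i{4p}[(ap)_u-(bp)_v],\\
\re\Psi_2-\Phi_{11}-\Lambda&=-\tfrac34abp,\\
\re\Psi_2+2\Lambda&=-\tfrac12\re(\bar XH)-\tfrac14|H|^2-\tfrac14abp .
\end{align*}
The sum of the real parts and the imaginary part of the first equation give
\eqref{psi2}. \epf

\subsection{Integrability conditions}

It remains to solve $\Psi_1=\Psi_3=0$. Put
\begin{equation}\label{PQ}
P=H+A_u=XF-B_v,\qquad Q=H+B_v=XF-A_u .
\end{equation}
For $a=1$ and $b\in\{0,1\}$ the equations are
\begin{equation}\label{main}
H_v=P_v=ipP,\qquad H_u=Q_u=ibpQ .
\end{equation}
They imply
\begin{equation}\label{second}
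(pP)_v=(F_v+ip)\,pP,\qquad (pQ)_u=(F_u+ibp)\,pQ .
\end{equation}
The next result is the main step of the classification.

\head{Proposition 3.} Let $\Psi_1=\Psi_3=0$ and $a=1$.
\begin{enumerate}
\item[i.] If $b=0$, then $p_u=0$, so $\Psi_2$ is real.
\item[ii.] If $b=1$, then $P=Q=0$ wherever $\Psi_2\ne\bar\Psi_2$.
\end{enumerate}

\pf (i) We have $H_u=0$, hence $i(pP)_u=H_{uv}=0$. The $u$ derivative of the
first equation in \eqref{second} is then $(F_{uv}+ip_u)P=0$. So $p_u=0$ where
$P\ne0$. In the interior of the set $P=0$, the function $\bar XH=-\bar XA_u$ is
real by \eqref{jac}, and \eqref{imXH} gives $p_u=0$. By continuity, $p_u=0$
everywhere.

(ii) Let $f=\bar XH$ and $G=F_u+F_v$. By \eqref{imXH}, $G=2\im f$. From
\eqref{Xcomm} and \eqref{main},
\[
f_v=\bar XH_v-\bar B_vH_v=ip\,[\bar XP+(\bar XF-\bar B_v)P],
\]
and $\bar XF-\bar B_v=\bar P$. Treating $f_u$ in the same way, we obtain
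\begin{equation}\label{feq}
f_v=ip\,(f+c_1),\qquad f_u=ip\,(f+c_2),
\end{equation}
where $c_1=\bar XA_u+|P|^2$ and $c_2=\bar XB_v+|Q|^2$. Both functions are real
by \eqref{jac}. Since $P_v=ipP$ with $p$ real, $c_1$ is independent of $v$.
Likewise $c_2$ is independent of $u$. The real and imaginary parts of
\eqref{feq} are
\[
(\re f)_u=(\re f)_v=-\tfrac12pG,\qquad
G_v=2p(\re f+c_1),\qquad G_u=2p(\re f+c_2).
\]
Eliminating $\re f$, $c_1$ and $c_2$ leaves equations for $p$ alone:
\begin{equation}\label{Geq}
(pG)_u=(pG)_v,\qquad (G_u/p)_u=(G_v/p)_v=-pG .
\end{equation}

Let $t=u+v$ and $s=u-v$. Then $G=2p_t/p$, and by \eqref{psi2} the condition
$\Psi_2\ne\bar\Psi_2$ means $p_s\ne0$. The first equation in \eqref{Geq} is
$p_{st}=0$. Using it in the second, we find
\begin{equation}
0=(G_u/p)_u-(G_v/p)_v=2\big[(G_s/p)_t+(G_t/p)_s\big]
=-\frac{12\,p_s}{p^4}\,\big(p\,p_{tt}-2p_t^2\big).
\end{equation}
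Now restrict to the open set $p_s\ne0$, where $p\,p_{tt}=2p_t^2$. The $s$
derivative of this relation is $p_sp_{tt}=0$. Hence $p_{tt}=0$, and then
$p_t=0$. Thus $G=0$ and $F_v=-F_u$.

By \eqref{PQ}, $(XF)_u=P_u$ and $(XF)_v=Q_v$. Using \eqref{Xcomm} and
$A_u-B_v=P-Q$, we get
\[
P_u+Q_v=XG-A_uF_u-B_vF_v=-PF_u-QF_v ,
\]
that is, $(pP)_u+(pQ)_v=0$. On the other hand \eqref{main} gives
$H_{uv}=i(pP)_u=i(pQ)_v$. So $(pP)_u=(pQ)_v=0$. Differentiating the two
equations \eqref{second} with respect to $u$ and $v$, respectively, gives
\[
(F_{uv}+ip_u)P=0,\qquad (F_{uv}+ip_v)Q=0 .
\]
Since $p_u=-p_v=p_s\ne0$ and $F_{uv}$ is real, $P=Q=0$. \epf

\subsection{Integration of the system}

Proposition 3 leaves two twisting cases: either $P=Q=0$, or $\Psi_2$ is real.

\head{Proposition 4.} If $a=b=1$ and $P=Q=0$, then $g$ is conformal to
\begin{equation}\label{gII}
g_{\rm II}=2q\,(du+\cA)(dv+\cA)-h,\qquad q=q(u-v)\ne0,
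\end{equation}
where $h$ is a Riemannian metric on $\Sigma$ and $\cA$ is a $1$-form on $\Sigma$
such that $d\cA$ is the area form of $h$. Conversely, $g_{\rm II}$ satisfies
\eqref{kin} and \eqref{typeD} for all $q$ and $h$. If $K$ is the Gaussian
curvature of $h$, then
\begin{equation}\label{psi2II}
\Psi_2[g_{\rm II}]=\frac16\Big[\frac{(\ln|q|)''}{q}-K-2q\Big]+\frac{iq'}{2q}.
\end{equation}

\pf The function $A_u=B_v=-H$ depends on neither $u$ nor $v$. Its $\bar z$
derivative is real by \eqref{jac}, so it equals $w_z$ for a real function
$w(z,\bar z)$. Take $e^wu$ and $e^wv$ as new coordinates $u$ and $v$. Then
$\omega^1=du+\cA$ and $\omega^2=dv+\mathcal B$, with $1$-forms
$\cA,\mathcal B$ on $\Sigma$. By \eqref{gauge} we now have $a=b=e^w$, so
\[
d\cA=d\mathcal B=ie^w\,dz\wedge d\bar z .
\]
This is the area form of $h=2e^wdz\,d\bar z$. Adding a function on $\Sigma$ to
$v$, we make $\mathcal B=\cA$. In these coordinates $XF=H=-w_z$, so the real
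function $q=pe^w$ satisfies $Xq=\bar Xq=0$. By \eqref{Xcomm}, $q_u+q_v=0$.
Hence $e^wg_0=g_{\rm II}$.

Conversely, $e^{-w}g_{\rm II}$ has the form \eqref{g0} with $A_u=B_v=0$,
$a=b=e^w$, $p=qe^{-w}$ and $H=-w_z$. Proposition 2 and $K=-e^{-w}w_{z\bar z}$
give the remaining statements. \epf

To describe the other case, we write $x,y$ for the coordinates $u,v$ and
consider polynomials
\begin{equation}\label{poly}
\begin{gathered}
A=A_0+A_1x+A_2x^2,\qquad B=B_0+B_1y+B_2y^2,\\
W=W_0+W_1x+W_2y+W_3xy,
\end{gathered}
\end{equation}
whose coefficients are complex functions on $\Sigma$. Let
$\cD=X+\frac12(A_x+B_y)$. We require that, for some function $k(z,\bar z)$,
\begin{equation}\label{vortex}
\begin{gathered}
\bar\cD W=kW,\\
X\bar A-\bar XA=W\bar W_y-\bar WW_y,\qquad
X\bar B-\bar XB=W\bar W_x-\bar WW_x .
\end{gathered}
\end{equation}
Where $W\ne0$, we set
\begin{equation}\label{gIII}
g_{\rm III}=2\,(dx+A\,dz+\bar A\,d\bar z)(dy+B\,dz+\bar B\,d\bar z)
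-2|W|^2dz\,d\bar z .
\end{equation}

\head{Proposition 5.} Let $\Psi_1=\Psi_3=0$, $a=1$ and $b\in\{0,1\}$, and let
$\Psi_2$ be real. Then $g$ is conformal to a metric $g_{\rm III}$. Conversely,
every $g_{\rm III}$ satisfies \eqref{kin} and \eqref{typeD}, and
\begin{equation}\label{psi2III}
\Psi_2[g_{\rm III}]=\frac{\re\,(k_z+\bar W_0W_3-W_1\bar W_2)}{3|W|^2}.
\end{equation}

\pf We begin with any metric \eqref{g0}, with no normalization of $a$ and $b$.
By \eqref{psi2}, $\Psi_2$ is real if and only if there is a real function
$\theta$ with
\begin{equation}\label{theta}
\theta_u=-\tfrac12bp,\qquad \theta_v=-\tfrac12ap .
\end{equation}
These equations are invariant under \eqref{gauge}. Hence
$W=|p|^{-1/2}e^{i\theta}$ transforms as $W'=|u'_uv'_v|^{1/2}W$. When $p>0$,
\eqref{theta} is equivalent to
\begin{equation}\label{wronsk}
ia=W\bar W_v-\bar WW_v,\qquad ib=W\bar W_u-\bar WW_u .
\end{equation}
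With $\cD=X+\frac12(A_u+B_v)$ we have
$\cD\bar W/\bar W=-\frac12H-iX\theta$. Its $v$ derivative is
$-\frac12H_v+\frac i2[X(ap)-apB_v]$, and similarly for $u$. By Proposition 2,
\begin{equation}\label{hol}
\partial_v\big(\cD\bar W/\bar W\big)=2p\,\Psi_1,\qquad
\partial_u\big(\cD\bar W/\bar W\big)=2\bar\Psi_3 .
\end{equation}
So $\Psi_1=\Psi_3=0$ if and only if $\bar\cD W=k(z,\bar z)W$.

Now assume the hypotheses of the proposition. We claim that
\begin{equation}\label{sturm}
W_{uu}=S_1(u,z,\bar z)\,W,\qquad W_{vv}=S_2(v,z,\bar z)\,W
\end{equation}
with real $S_1,S_2$. From $W_v=-\frac12(F_v+ip)W$ we get $W_{vv}=S_2W$, where
$4S_2=F_v^2-p^2-2F_{vv}$. If $b=0$, then $p_u=0$. Thus $S_2$ is independent of
$u$ and $W_u=0$, which proves the claim. If $b=1$, then $p$ and $W$ depend on
$u,v$ only through $t=u+v$, so $S_1=S_2$. In this case \eqref{Geq}, with
$G=2F_t$, gives
\[
2\,\partial_tS_2=F_tF_{tt}-p^2F_t-F_{ttt}=0,
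\]
and the claim follows again.

Let $e_1>0$ and $e_2$ be real solutions of $e_{uu}=S_1e$ with Wronskian $1$,
depending smoothly on $(u,z,\bar z)$. Let $\tilde e_1>0$ and $\tilde e_2$ be
such solutions of $\tilde e_{vv}=S_2\tilde e$. By \eqref{sturm}, $W$ is a
linear combination of the products $e_i\tilde e_j$ with coefficients on
$\Sigma$. In the coordinates
\[
x=e_2/e_1,\qquad y=\operatorname{sgn}(p)\,\tilde e_2/\tilde e_1,
\]
the new $p$ is positive, and the new $W$, which equals $W/(e_1\tilde e_1)$, has
the form \eqref{poly}. For such a $W$,
\[
\partial_x^2(\bar\cD W)=\tfrac12\bar A_{xxx}W,\qquad
\partial_y^2(\bar\cD W)=\tfrac12\bar B_{yyy}W .
\]
Both vanish because $\bar\cD W=kW$, so $A$ and $B$ are quadratic. The last two
equations in \eqref{vortex} are \eqref{wronsk}, and $g_{\rm III}=|W|^2g_0$.

Conversely, given a solution of \eqref{vortex}, put $p=|W|^{-2}$ and
$\theta=\arg W$. Then \eqref{wronsk} holds, so $\Psi_2$ is real, and
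\eqref{hol} gives $\Psi_1=\Psi_3=0$. To compute $\Psi_2$, note that
$H=-\cD W/W-\bar k$ and, by \eqref{Xcomm} and \eqref{jac},
\[
[\bar\cD,\cD]=i\big(a\,\partial_x+b\,\partial_y-\tfrac12(a_x+b_y)\big).
\]
Hence $\bar XH=-W^{-1}[\bar\cD,\cD]W-2\re k_z$, and \eqref{theta} gives
$\re(\bar XH)=-abp-2\re k_z$. Moreover,
\[
\frac{F_{xy}}p+abp=\frac{F_{xy}+4\theta_x\theta_y}{p}
=-2\re(\bar WW_{xy}-W_x\bar W_y)=-2\re(\bar W_0W_3-W_1\bar W_2).
\]
Substitution in \eqref{psi2} and division by $|W|^2$ give \eqref{psi2III}. \epf

\head{Remark 1.} The system \eqref{vortex} lives on $\Sigma$ and has no further
integrability conditions. Its first equation has degree at most one in each of
$x$ and $y$. The other two are purely imaginary quadratic polynomials in $x$
and in $y$, respectively. Comparing coefficients gives $14$ real first-order
equations. Write $z=\xi+i\eta$ and prescribe real-analytic $k$, $\re A_j$ and
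$\re B_j$. The equations then express the $\xi$ derivatives of the $14$ real
unknowns $\re W_j$, $\im W_j$, $\im A_j$, $\im B_j$. By the Cauchy-Kowalewski
theorem there is a local solution for arbitrary analytic data on $\xi=0$. By
\eqref{psi2III}, $k$ can be chosen so that $\Psi_2\ne0$.

Geometrically, $A\partial_x$ and $B\partial_y$ define two $sl(2,\mathbb R)$
connections, $W$ is a holomorphic section of an associated bundle, and the
curvatures are quadratic in $W$. This is the pattern of the vortex equations and
of Hitchin's equations \cite{Hitchin}.

\vskip0.2cm
We can now state the classification.

\head{Theorem 1.} Let $(M,g)$ have NUT geometry, with arbitrary Ricci tensor.
Every point of an open dense subset of $M$ has a neighborhood on which one of
the following holds.
\begin{enumerate}
\item[I.] Neither congruence twists, $\Psi_2$ is real, and $g$ is conformal to
the product of a timelike and a spacelike surface.
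\item[II.] Both congruences twist, $\Psi_2\ne\bar\Psi_2$, and $g$ is conformal
to a metric \eqref{gII} with $q'\ne0$.
\item[III.] At least one congruence twists, $\Psi_2$ is real, and $g$ is
conformal to a metric \eqref{gIII}, with \eqref{poly} and \eqref{vortex}.
\end{enumerate}
Conversely, every metric conformal to such a product, to $g_{\rm II}$ or to
$g_{\rm III}$ has NUT geometry wherever its Weyl tensor is nonzero.

\pf Consider the points near which each of the two twists, and $\im\Psi_2$,
vanishes either identically or nowhere. They form an open dense set. Near such a
point we use Proposition 1.

Let $a=b=0$. By \eqref{Xcomm}, the distributions spanned by
$\{X,\bar X,\partial_v\}$ and by $\{X,\bar X,\partial_u\}$ are integrable.
Taking their first integrals as $u$ and $v$ gives $A=B=0$. Then
$\Psi_1=\Psi_3=0$ reads $F_{zu}=F_{zv}=0$. Since $F$ is real, this is equivalent
to $F=F_1(u,v)+F_2(z,\bar z)$. We obtain case I and its converse, in agreement
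with \cite{FS1,FS2}.

Otherwise, after interchanging $u$ and $v$ if necessary, we can set $a=1$ and
$b\in\{0,1\}$. If $\Psi_2$ is not real, Proposition 3 gives $b=1$ and $P=Q=0$,
and Proposition 4 gives case II. If $\Psi_2$ is real, Proposition 5 gives case
III. The converse statements are contained in the same propositions. \epf

On a Type D spacetime satisfying \eqref{kin}, the valence-two Killing spinors
are the spinors $\psi\,o_{(A}\iota_{B)}$ with
\begin{equation}\label{KS}
D\psi=-\rho\psi,\quad \Delta\psi=\mu\psi,\quad \delta\psi=-\tau\psi,\quad
\bar\delta\psi=\pi\psi ,
\end{equation}
and their existence is conformally invariant \cite{WP,Jeffryes}.

\head{Corollary 1.} A spacetime with NUT geometry has a nonzero Killing spinor
near every point where $\Psi_2\ne\bar\Psi_2$. Near a point where both
congruences twist, it has one if and only if it is conformal to a metric
\eqref{gII}, with constant $q$ allowed.

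\pf For $g_0=e^{-w}g_{\rm II}$, the function
$\psi=\exp(-\frac w2-\frac i2\int q\,ds)$ solves \eqref{KS} by \eqref{spin}. In
general, \eqref{KS} has a nonzero local solution exactly when the $1$-form with
tetrad components $(-\rho,\mu,-\tau,\pi)$ is closed. By Theorem 1, this form is
closed on a dense subset of $\{\Psi_2\ne\bar\Psi_2\}$. By continuity it is
closed on the whole set.

Conversely, let $\psi\ne0$ solve \eqref{KS} for $g_0$, with $a=b=1$. Since
$\rho$ and $\mu$ are imaginary, $|\psi|$ is a function on $\Sigma$. The last two
equations give $H=\partial_z\ln|\psi|^2$. So $H_u=H_v=0$, hence $P=Q=0$ by
\eqref{main}, and Proposition 4 applies. \epf

\section{Admissible sources}\label{sec3}

In Theorem 1 the conformal factor is arbitrary. We now find the factors for
which $\Phi_{01}=\Phi_{12}=0$.

\head{Theorem 2.} Let $g$ have NUT geometry.
\begin{enumerate}
\item[i.] Near a point where both congruences twist and $\Psi_2\ne\bar\Psi_2$,
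we have $\Phi_{01}=\Phi_{12}=0$ if and only if
\begin{equation}\label{NUTform}
g=U(r)\,(dT+2\ell\cA)^2-\frac{dr^2}{U(r)}-R(r)^2\,h .
\end{equation}
Here $\ell\ne0$ is a constant, $h$ is any Riemannian surface metric with area
form $d\cA$, and $U\ne0$, $R>0$ are any functions with $(U/R^2)'\ne0$.
\item[ii.] For $g=N^{-2}g_{\rm III}$, we have $\Phi_{01}=\Phi_{12}=0$ if and
only if $\cD N=cW$ for some function $c(z,\bar z)$. In that case $|\tau|=|c|$.
\end{enumerate}

\pf For $g=\Omega^2g_0$ use the tetrad $\Omega^{-1}(D,\Delta,\delta)$, and mark
its spin coefficients by hats. By \eqref{comm}, $\epsilon-\bar\epsilon$ and
$\gamma-\bar\gamma$ are multiplied by $\Omega^{-1}$, and
\begin{equation}\label{hat}
\Omega\hat\tau=\tau-\delta\ln\Omega,\qquad
\Omega\hat\rho=\rho-D\ln\Omega,\qquad
\Omega\hat\mu=\mu+\Delta\ln\Omega .
\end{equation}
By \eqref{NPtau}, the conditions $\Phi_{01}=\Phi_{12}=0$ for $g$ are
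\begin{equation}\label{tauhat}
\hat\tau_v=-\tfrac i2ap\,\hat\tau,\qquad \hat\tau_u=-\tfrac i2bp\,\hat\tau .
\end{equation}

(i) The compatibility condition of \eqref{tauhat} is
$(\Psi_2-\bar\Psi_2)\hat\tau=0$, as observed in \cite{Baysazan,BBDK}. So
\eqref{tauhat} is equivalent to $\hat\tau=0$. By Propositions 3 and 4,
$g=R^2g_{\rm II}$ with $R=\Omega e^{-w/2}$, and $H=-w_z$. Thus $\hat\tau=0$
means $XR=0$. By \eqref{Xcomm}, this holds exactly when $R=R(u-v)$. The
substitution
\[
T=\ell(u+v),\qquad U=\frac{qR^2}{2\ell^2},\qquad dr=\ell U\,d(v-u)
\]
is invertible and gives \eqref{NUTform}. The condition $q'\neq0$ becomes
$(U/R^2)'\ne0$.

(ii) Here $\Omega=|W|/N$, and \eqref{hat} gives $\hat\tau=\cD N/|W|$. By
\eqref{theta}, equations \eqref{tauhat} say that
$e^{-i\theta}\hat\tau=\cD N/W$ is independent of $x$ and $y$. \epf

The metric \eqref{NUTform} is thus the general solution of the system studied in
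\cite{BBDK}. To find its sources, replace $T$ by $T-\int dr/U$ and use the tetrad
\[
D=\partial_r,\qquad \Delta=\partial_T-\tfrac12U\partial_r,\qquad
\delta=R^{-1}e^{-w/2}\big(\partial_z-2\ell\cA(\partial_z)\,\partial_T\big).
\]
By \eqref{comm}, the nonzero spin coefficients are
\begin{gather*}
\rho=-\frac{R'}R-\frac{i\ell}{R^2},\qquad \mu=\frac U2\rho,\qquad
\epsilon=-\frac{i\ell}{2R^2},\\
\gamma=\frac{U'}4+\frac U2\epsilon,\qquad
\alpha=-\bar\beta=-\frac{w_{\bar z}\,e^{-w/2}}{4R}.
\end{gather*}
The NP equations then give $\Phi_{02}=0$ and
\begin{align}
\Phi_{00}&=\frac{\ell^2}{R^4}-\frac{R''}{R},\qquad
\Phi_{22}=\frac{U^2}4\,\Phi_{00},\\
\Phi_{11}-3\Lambda&=\frac{U''}4+\frac{(UR')'}{2R}+\frac{\ell^2U}{2R^4},\\
\Phi_{11}+3\Lambda&=\frac{K-(URR')'}{2R^2}+\frac{\ell^2U}{R^4}.
\end{align}
These formulas make the freedom in the source explicit. One may prescribe
$\Phi_{00}$ and $\Phi_{11}-3\Lambda$ as functions of $r$, and solve two ordinary
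differential equations for $R$ and $U$. The remaining freedom is the metric $h$,
which enters only through the term $K/(2R^2)$ in $\Phi_{11}+3\Lambda$.

\head{Remark 2.} Let $\Phi_{00}\ne0$. The Ricci tensor of \eqref{NUTform} has a
triple eigenvalue exactly when $4\Phi_{11}^2=\Phi_{00}\Phi_{22}$, that is, when
$4\Phi_{11}=\pm U\Phi_{00}$. The two signs give the perfect fluid type
$[1,(111)]$ and the tachyon fluid type $[(1,11)1]$. Either equation forces $K$
to be constant, so the metric is locally rotationally symmetric. For constant
$K$ and given $R$, it is a regular second-order linear equation for $U$, whose
initial data can be chosen with $U\ne0$ and $(U/R^2)'\ne0$. Hence both types
occur. This includes the tachyon type, for which no admissible solution was
found in \cite{BBDK}.

\section{Conclusions}\label{sec4}

NUT geometry restricts the conformal structure to three families, without any
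field equation. If $\Psi_2$ is not real, the metric is explicit up to its
conformal factor and has a Killing spinor. The condition
$\Phi_{01}=\Phi_{12}=0$ then only restricts that factor, and leads to
\eqref{NUTform}.

Twisting metrics with real $\Psi_2$ form a family that in general has no Killing
spinor. Their dependence on the two null coordinates is determined completely.
What remains is the system \eqref{vortex} on a surface. We have shown that it is
locally solvable for arbitrary analytic Cauchy data, but we have not solved it
in closed form in general.

\appendix
\section{Example metrics with real $\Psi_2$}

\head{Example 1 (No Killing spinor).} Let
\[
g=(du+e^{iu}dz+e^{-iu}d\bar z)(dv+e^{iv}dz+e^{-iv}d\bar z)-2\,dz\,d\bar z .
\]
Here $p=\frac12$, $a=b=2$, $H=-i(e^{iu}+e^{iv})$ and $\bar XH=-2$. Proposition 2
gives $\Psi_1=\Psi_3=0$ and $\Psi_2=-\frac13$. So $g$ has NUT geometry with two
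twisting congruences, and it belongs to case III. Since $H_u\ne0$, the proof of
Corollary 1 shows that $g$ has no Killing spinor and is not conformal to any
metric \eqref{gII}.

\head{Example 2 (Block diagonal Ricci tensor).} Let $\zeta(z,\bar z)$ be any
real function for which $e^{2\varphi}:=\zeta_{z\bar z}/\sin2\zeta$ is positive.
Put
\[
A=-i\zeta_z\,x,\qquad B=i\zeta_z\,y,\qquad
W=e^{\varphi}\big(e^{i\zeta}x+e^{-i\zeta}y\big).
\]
Then $\bar\cD W=\varphi_{\bar z}W$. Both sides of the second equation in
\eqref{vortex} equal $2i\zeta_{z\bar z}\,x$, and both sides of the third equal
$-2i\zeta_{z\bar z}\,y$. So \eqref{vortex} holds, and
\[
3|W|^2\,\Psi_2[g_{\rm III}]=\varphi_{z\bar z}-e^{2\varphi}\cos2\zeta .
\]
For $\zeta=z\bar z+\pi/8$, the right-hand side equals $-2$ at $z=0$, so the
metric is of Type D nearby.

Since $A_x+B_y=0$, Theorem 2(ii) applies with $N=1$ and $c=0$. Thus
$g_{\rm III}$ has $\hat\tau=0$ and $\Phi_{01}=\Phi_{12}=0$. By \eqref{hat},
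\[
\hat\rho=-|W|\,\frac{\bar W_y}{\bar W},\qquad
\hat\mu=\frac{W_x}{|W|\,W},\qquad
\hat\mu\,\bar{\hat\rho}=-\big(e^{i\zeta}x+e^{-i\zeta}y\big)^{-2}.
\]
For $0<\zeta<\pi/4$ and $x>y>0$, both congruences have nonzero expansion and
twist, and $\hat\mu\bar{\hat\rho}$ is not real. The identity
$\mu\bar\rho=\bar\mu\rho$, which determines $\bar\mu$ in Proposition 5 of
\cite{BBDK}, therefore fails for this metric. The hypothesis
$\Psi_2\ne\bar\Psi_2$, used there in its derivation, cannot be omitted.

\begin{thebibliography}{99}
\bibitem{NUT} E. Newman, L. Tamburino and T. Unti, J. Math. Phys. {\bf 4}, 915
(1963).
\bibitem{Baysazan} E. Baysazan, A. H. Bilge, T. Birkandan and T. Dereli,
\emph{A coordinate-free approach to obtaining exact solutions in general
relativity: The Newman-Unti-Tamburino solution revisited}, arXiv:2411.11400.
\bibitem{BBDK} A. H. Bilge, T. Birkandan, T. Dereli and G. Karakaya,
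\emph{Non-vacuum metrics for the Newman-Unti-Tamburino background: A
coordinate-free approach to diverging and twisting solutions}, arXiv:2602.20563.
\bibitem{DR} W. Dietz and R. R\"udiger, Gen. Relativ. Gravit. {\bf 12}, 545
(1980).
\bibitem{FS1} J. J. Ferrando and J. A. S\'aez, \emph{On the classification of
type D spacetimes}, arXiv:gr-qc/0212086.
\bibitem{FS2} J. J. Ferrando and J. A. S\'aez, \emph{On the space-times
admitting two shear-free geodesic null congruences}, arXiv:gr-qc/0606015.
\bibitem{Jeffryes} B. P. Jeffryes, Proc. R. Soc. Lond. A {\bf 392}, 323 (1984).
\bibitem{MVdB} R. G. McLenaghan and N. Van den Bergh, Class. Quantum Grav.
{\bf 10}, 2179 (1993).
\bibitem{SE} J. M. Stewart and G. F. R. Ellis, J. Math. Phys. {\bf 9}, 1072
(1968).
\bibitem{ACG} V. Apostolov, D. M. J. Calderbank and P. Gauduchon,
\emph{Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler
structures}, arXiv:1302.6975.
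\bibitem{JM} W. Jelonek and E. Mulawa, \emph{Generalized Calabi type K\"ahler
surfaces}, arXiv:1906.11640.
\bibitem{NP} E. Newman and R. Penrose, J. Math. Phys. {\bf 3}, 566 (1962);
{\bf 4}, 998(E) (1963).
\bibitem{Hitchin} N. J. Hitchin, Proc. London Math. Soc. {\bf 55}, 59 (1987).
\bibitem{WP} M. Walker and R. Penrose, Commun. Math. Phys. {\bf 18}, 265 (1970).
\end{thebibliography}
\end{document}
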